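\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ap}{Ap}

\begin{document}
\title[Uniform Bounds for Quasi-Socle Ideals]{Uniform Bounds for Quasi-Socle Ideals and the Goto Numbers of a Cohen-Macaulay Local Ring}
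\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a parameter ideal in a Cohen-Macaulay local ring $(R,m)$ of embedding dimension $\nu$. If $Q:m^q$ is integral over $Q$, then its reduction number is bounded by an explicit function of $\nu$ and $q$ alone. The proof also gives a finiteness theorem for Hilbert functions in which the multiplicity is not fixed. If $R$ is a unibranch curve or has an integral tangent cone, then $Q:m^q$ is integral over $Q$ for every $Q$ as soon as the multiplicity $e$ is large in terms of $\nu$ and $q$. A numerical semigroup ring with minimal Goto number $\tau$ satisfies $e\le\nu(\tau+1)^{\nu-1}$, and the exponent is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,m)$ be a Cohen-Macaulay local ring with dimension $d>0$, embedding dimension $\nu$, and multiplicity $e$. For a parameter ideal $Q$ and an integer $q\ge1$, the ideal $I=Q:m^q$ is called a quasi-socle ideal. The largest $q$ for which $I$ lies in the integral closure $\bar Q$ is the Goto number $g(Q)$ of \citet{HS}. When $I\subset\bar Q$, the reduction number $r_Q(I)$ is the least $n$ with $I^{n+1}=QI^n$. \citet[Question 1.1]{GKMP} set out the main problems of the subject as follows.

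\begin{ques}\label{question}\
\begin{enumerate}
\item When is $I$ integral over $Q$?
\item When it is, how can $r_Q(I)$ be estimated from invariants of $Q$ or $R$?
\item What can be said about the graded rings attached to $I$?
\end{enumerate}
\end{ques}

Answers valid for every $Q$ are known for small $q$. If $q=1$ and $R$ is not regular, then $I^2=QI$ \citep{CP}. If $q=2$ and $R$ is Gorenstein with $e\ge3$, then $I^3=QI^2$ \citep{GMT}. For larger $q$, the known results require $Q$ to be deep or of a special form. \citet{W} proved $I^2=QI$ when $d\ge2$ and $Q\subset m^q$, with some exceptions for regular rings, and \citet{CGHPU} obtained reduction number one in equicharacteristic regular rings under an order condition on a free resolution. \citet{GKMP} treated Gorenstein tangent cones, with $Q$ generated by powers of the generators of a minimal reduction of $m$. If $R$ contains a field and $Q\subset m^s$, then $g(Q)\ge(d-1)(s-1)$ \citep{WY,A}, but this gives nothing when $d=1$ or $Q\not\subset m^2$. For numerical semigroup rings, \citet{B} described the Goto numbers of the monomial parameter ideals in terms of the semigroup. There are also bounds for the reduction numbers of arbitrary $m$-primary ideals \citep{R,V}, which involve the multiplicity or other Hilbert coefficients.

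This paper answers Question \ref{question}(2) for every $R$, $Q$, and $q$, in every characteristic, and gives uniform results on the other two parts. The bounds are written with the numbers
\[
N(\lambda)=\binom{\lambda+\nu-1}{\nu-1},\qquad
\lambda_q=\binom{q+\nu-1}{\nu},\qquad
\beta(\nu,q)=\lambda_qN(\lambda_q).
\]
Notice that $\ell(R/m^q)\le\lambda_q$, and that $\beta(\nu,q)$ is a polynomial in $q$ when $\nu$ is fixed.

Section 2 contains the result on which the general bounds rest. Suppose that a ring extension $A\subset B$ is generated by elements whose common denominator ideal has colength $\lambda$. Theorem \ref{conductor} states that if some power of the maximal ideal lies in the conductor, then the $\lambda$th power does.

In Section 3 this is applied to any ideal $I$ with $Q\subset I\subset\bar Q$. With $\lambda=\ell(R/(Q:I))$, Theorem \ref{annihilator} states that $m^\lambda I^n\subset Q^n$ for all $n$. The main consequence is Corollary \ref{main}: if $I=Q:m^q$ is integral over $Q$, then
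\[
r_Q(I)<d\,\beta(\nu,q)^2,
\]
and $r_Q(I)<\beta(\nu,q)$ if $d=1$ or the residue field has characteristic zero.

Section 4 concerns the graded rings. \citet{ST} showed that Cohen-Macaulay local rings of given dimension and multiplicity have only finitely many Hilbert functions. Theorem \ref{finite} is a finiteness theorem in which the multiplicity is free: if $\nu$ and $e_0(I)-\ell(R/I)$ are fixed, then the regularity of the Rees algebra of $I$ is bounded and $e_1(I),\dots,e_d(I)$ take only finitely many values.

Section 5 deals with Question \ref{question}(1). Theorems \ref{branch} and \ref{cone} state that $g(Q)\ge q$ for every parameter ideal $Q$ in each of the following cases: (i) $d=1$, the completion of $R$ has one minimal prime, and $e>\beta(\nu,q)$; (ii) $\gr_m(R)$ is a domain and $e$ exceeds a constant depending only on $\nu$ and $q$. The constant in (ii) is not explicit.

The last section is about numerical semigroup rings. A question running through \citep{B} is when the minimal Goto number $\tau$ equals the Goto number $g(a_1)$ of the monomial reduction of $m$. Theorem \ref{semigroup} states that $g(a_1)<e\le\nu(\tau+1)^{\nu-1}$, and Example \ref{gap} shows that $g(a_1)$ can grow like $\tau^{\nu-1}$. Further examples show that $\nu$ cannot be dropped from Corollary \ref{main}, even for Gorenstein rings and $q=3$, and that any bound must grow at least like $q^{\nu-1}$. The optimal exponent of $q$ in that corollary is not determined here.

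\section{The Conductor of a Ring Extension}

In this section $(A,m)$ is a Noetherian local ring whose maximal ideal is generated by $\nu\ge1$ elements.

\begin{thm}\label{conductor}
Let $A\subset B$ be a ring extension with $B=A[L]$, where $L$ is an $A$-submodule of $B$. Let $\fa$ be an ideal of $A$ such that $\fa L\subset A$ and $\ell(A/\fa)\le\lambda<\infty$. If $m^nB\subset A$ for some $n$, then $m^\lambda B\subset\fa$.
\end{thm}

\begin{proof}
Call an $A$-submodule $W$ of $B$ {\em admissible} if $LW\subset W+A$. Both $\fa$ and $B$ are admissible. A sum of admissible submodules is admissible, and so is $mW$ when $W$ is. Hence for each $i\ge0$ there is a largest admissible submodule $W_i$ with $m^iW_i\subset\fa$. We have
\[
\fa=W_0\subset W_1\subset W_2\subset\cdots,\qquad mW_{i+1}\subset W_i,\qquad W_{n+\lambda}=B.
\]
Set $\fa_i=W_i\cap A$. We claim that $\fa_i=\fa_{i+1}$ implies $\fa_{i+1}=\fa_{i+2}$.

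Assume that $\fa_i=\fa_{i+1}$, and let $U=\{u\in W_{i+2}\mid mu\subset W_i\}$. Since $m\fa_{i+2}\subset\fa_{i+1}=\fa_i$, we have $\fa_{i+2}\subset U$. To see that $U$ is admissible, take $u\in U$ and $\theta\in L$, and write $\theta u=w+c$ with $w\in W_{i+2}$ and $c\in A$. For $y\in m$ we have $yu\in W_i$, so $\theta yu=w'+c'$ with $w'\in W_i$ and $c'\in A$. Then
\[
yw-w'=c'-yc\in W_{i+1}\cap A=\fa_i\subset W_i.
\]
Thus $yw\in W_i$ for every $y\in m$, which means that $w\in U$. So $U$ is admissible. Because $m^{i+1}U\subset\fa$, it follows that $U\subset W_{i+1}$, and hence $\fa_{i+2}\subset\fa_{i+1}$. This proves the claim.

The chain $\fa=\fa_0\subset\fa_1\subset\cdots$ reaches $A$, and by the claim it is strictly increasing until it does. Therefore $\fa_\lambda=A$. Now $A\subset W_\lambda$, so $LW_\lambda\subset W_\lambda$, and this forces $W_\lambda=B$.
\end{proof}

The next two lemmas are standard in nature, and their short proofs are included.

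\begin{lem}\label{generators}
An ideal $\fc$ of $A$ that contains $m^\lambda$ is generated by $N(\lambda)$ elements.
\end{lem}

\begin{proof}
If $\nu=1$, every ideal is principal. Let $\nu>1$ and let $z$ be one of the $\nu$ generators of $m$. The kernel of $\fc\to A/zA$ is $z(\fc:z)$. Its image in $\fc/m\fc$ is a quotient of $(\fc:z)/\fc$, which has the same length as $A/(\fc+zA)$. This length is at most $\binom{\lambda+\nu-2}{\nu-1}$. By induction on $\nu$, the ideal $\fc$ needs at most $\binom{\lambda+\nu-2}{\nu-2}+\binom{\lambda+\nu-2}{\nu-1}=N(\lambda)$ generators.
\end{proof}

\begin{lem}\label{determinant}
Let $A\subset B$ be rings, and let $U\subset L$ and $M$ be $A$-submodules of $B$. Assume that $M$ is generated by $s$ elements and contains a nonzerodivisor of $B$. If $LM\subset UM$, then $L^s=UL^{s-1}$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_s$ generate $M$. Given $\theta_1,\dots,\theta_s\in L$, write $\theta_iw_i=\sum_ju_{ij}w_j$ with $u_{ij}\in U$. The determinant of $(\delta_{ij}\theta_i-u_{ij})$ annihilates $M$, so it is zero. Expanding it gives $\theta_1\cdots\theta_s\in UL^{s-1}$.
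\end{proof}

\begin{cor}\label{degree}
In the setting of Theorem \ref{conductor}, assume also that $1\in L$ and that $m$ contains a nonzerodivisor of $B$. Then $B=L^{N(\lambda)-1}$.
\end{cor}

\begin{proof}
By Theorem \ref{conductor}, $\fc=m^\lambda B$ is an ideal of $A$. It contains $m^\lambda$, and $L\fc\subset\fc$. Lemmas \ref{generators} and \ref{determinant}, with $U=A$ and $M=\fc$, give $L^{N(\lambda)}=L^{N(\lambda)-1}$.
\end{proof}

\section{The Reduction Number of a Quasi-Socle Ideal}

For the remainder of the paper $(R,m)$ is a Cohen-Macaulay local ring of dimension $d>0$ with residue field $k$, and $m$ is generated by $\nu$ elements. Let $Q=(y_1,\dots,y_d)$ be a parameter ideal, and let $\cT=R[Qt]\subset R[t]$ be its Rees algebra. Then
\[
\cT/Q\cT=\gr_Q(R)=(R/Q)[T_1,\dots,T_d],
\]
so $P=m\cT$ is a prime ideal with $\cT/P=k[T]=k[T_1,\dots,T_d]$. We set $A=\cT_P$. Localizing at $P$ is a device from the theory of Sally modules \citep{V}, and the next lemma collects what is needed.

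\begin{lem}\label{generic}\
\begin{enumerate}
\item $A$ is a one-dimensional Cohen-Macaulay local ring with maximal ideal $mA$. Moreover $QA=y_1A$ and $R[t]_P=A[y_1^{-1}]$.
\item If $\fa$ is an ideal of $R$ containing $Q$, then $\ell_A(A/\fa A)=\ell(R/\fa)$.
\item Let $F_j=\bigoplus_{n\ge0}Q^{n-j}t^n$, where $Q^i=R$ for $i\le0$. Then $F_j/\cT$ has a finite graded filtration whose factors have the form $k[T](-i)$ with $i\ge0$.
\item An element of $R[t]$ whose image in $R[t]_P$ lies in $A$ belongs to $\cT$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (2) holds because $\cT/\fa\cT=(R/\fa)[T]$. The element $y_1t$ is a unit of $A$, which gives the two equalities in (1). The rest of (1) follows since $y_1$ is a nonzerodivisor and $A/QA$ has finite length. For (3), notice that $F_0=\cT$ and $F_j/F_{j-1}\cong\gr_Q(R)(-j)$. As $R[t]$ is the union of the $F_j$, (3) shows that every element of $\cT\setminus P$ is a nonzerodivisor on $R[t]/\cT$. This is (4).
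\end{proof}

\begin{thm}\label{annihilator}
Let $I$ be an ideal with $Q\subset I\subset\bar Q$, and let $\lambda=\ell(R/(Q:I))$. Then $m^\lambda I^n\subset Q^n$ for all $n\ge0$.
\end{thm}

\begin{proof}
Let $\cR=R[It]$, $B=\cR_P$, and $L=A\cdot It$. Then $B=A[L]$ and $(Q:I)L\subset A$, and the ideal $(Q:I)A$ has colength $\lambda$. If $r=r_Q(I)$, then $I^n\subset Q^{n-r}$ for all $n$, so $Q^rB\subset A$. Theorem \ref{conductor} gives
\begin{equation}\label{key}\tag{$\ast$}
m^\lambda B\subset A.
\end{equation}
By Lemma \ref{generic}(4), $m^\lambda\cR\subset\cT$.
\end{proof}

\begin{thm}\label{reduction}
Let $I$ be an ideal with $Q\subsetneq I\subset\bar Q$. Set $\lambda=\ell(R/(Q:I))$ and $N=N(\lambda)$.
\begin{enumerate}
\item If $d=1$, then $r_Q(I)<N$.
\item Every $u\in I$ satisfies $u^{\lambda N}\in QI^{\lambda N-1}$.
\item If $k$ has characteristic zero, then $r_Q(I)<\lambda N$.
\item In all cases, $r_Q(I)<d(\lambda N)^2$.
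\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Corollary \ref{degree} to the ring $R$, with $L=y_1^{-1}I$ and $\fa=Q:I$. We obtain $L^N=L^{N-1}$, that is, $I^N=QI^{N-1}$.

(2) Keep the notation of the previous proof, and let $\zeta=ut$. By Corollary \ref{degree}, applied to the submodule $A+A\zeta$, the $A$-module $A[\zeta]$ is generated by $N$ elements. Write
\[
\cT[\zeta]/m\cT[\zeta]=k[T,Z]/\fb,
\]
where $Z$ maps to $\zeta$, and let $\varphi$ be the greatest common divisor of the elements of $\fb$. Since $u\in\bar Q$, the ideal $\fb$ contains a form that is monic in $Z$. Hence $\varphi$ can be taken to be a form that is monic in $Z$. Now $A[\zeta]/mA[\zeta]=k(T)[Z]/(\varphi)$, so $1\le\deg\varphi\le N$.

Lift $\varphi$ to a homogeneous monic polynomial $\Phi\in\cT[Z]$. Then $\Phi(\zeta)\in mB$, and (\ref{key}) gives $\Phi(\zeta)^\lambda\in A$. By Lemma \ref{generic}(4), $\Phi(\zeta)^\lambda\in\cT$. With $n=\lambda\deg\varphi$, this element has the form $(u^n+v)t^n$ where $v\in QI^{n-1}$. Thus $u^n\in QI^{n-1}$, and (2) follows because $n\le\lambda N$.

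(3) Let $n=\lambda N$ and $u_1,\dots,u_n\in I$. By (2),
\[
n!\,u_1\cdots u_n=\sum_{X\subset\{1,\dots,n\}}(-1)^{n-\#X}\Big(\sum_{i\in X}u_i\Big)^n\in QI^{n-1},
\]
and $n!$ is a unit.

(4) The ideal $\fa=Q:I$ contains $m^\lambda$, so it is generated by $N$ elements. Let $J=I\cap(\fa Q:\fa)$. Lemma \ref{determinant} gives $J^N=QJ^{N-1}$. Multiplication embeds $I/J$ into $\Hom(\fa,Q/\fa Q)$, which has length at most $d\lambda N$. Hence $I=J+(u_1,\dots,u_s)$ with $s\le d\lambda N$. By (2), a product $J^{n_0}u_1^{n_1}\cdots u_s^{n_s}$ of total degree $n$ lies in $QI^{n-1}$ unless $n_0<N$ and $n_i<\lambda N$ for all $i\ge1$. Therefore
\[
r_Q(I)\le N-1+d\lambda N(\lambda N-1)<d(\lambda N)^2.\qedhere
\]
\end{proof}

If $m^qI\subset Q$, then $\ell(R/(Q:I))\le\lambda_q$. This gives the answer to Question \ref{question}(2).

\begin{cor}\label{main}
Let $I$ be an ideal with $Q\subset I\subset\bar Q\cap(Q:m^q)$; for instance, let $I=Q:m^q$ with $q\le g(Q)$. Then $r_Q(I)<d\,\beta(\nu,q)^2$. Moreover $r_Q(I)<\beta(\nu,q)$ if $k$ has characteristic zero, and $r_Q(I)<N(\lambda_q)$ if $d=1$.
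\end{cor}

\begin{exs}\label{sharp}\
\begin{enumerate}
\item The exponent in Theorem \ref{annihilator} is optimal for every $\lambda$. Let $R=k[[x,y]]$, $Q=(x^n,y^n)$, and $I=Q+(x^{n-1}y)$, where $n\ge2$. Then $Q:I=(x,y^{n-1})$, so $\lambda=n-1$. However $x^{n-2}(x^{n-1}y)^{n-1}\notin Q^{n-1}$.
\item Theorem \ref{reduction}(1) is optimal when $\lambda=1$. Let $R=k[[x^\nu,\dots,x^{2\nu-1}]]$ with $\nu\ge2$, $Q=(x^\nu)$, and $I=(x^\nu,x^{\nu+1})$. Then $Q:I=m$ and $r_Q(I)=\nu-1$.
\end{enumerate}
\end{exs}

\section{Hilbert Functions and the Rees Algebra}

Let $I$ be an $m$-primary ideal with Hilbert coefficients $e_0(I),\dots,e_d(I)$, and set $\rho=e_0(I)-\ell(R/I)$. The invariants in this section are unchanged when $R$ is replaced by $R[X]_{mR[X]}$. We may therefore assume that $k$ is infinite, and choose a parameter ideal $Q$ that is a reduction of $I$. Then $\rho=\ell(I/Q)$. \citet{N} proved that $\rho\le e_1(I)$. The next proposition bounds $e_1(I)$ from the other side.

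\begin{prop}\label{northcott}
Both $r_Q(I)$ and $e_1(I)$ are bounded above in terms of $\rho$ and $\nu$. If $R$ is Gorenstein, then $e_1(I)\le\binom{\rho+\nu-1}{\nu}$.
\end{prop}

\begin{proof}
We may assume that $\rho>0$. Since $R/(Q:I)$ embeds in $(I/Q)^\rho$, its length $\lambda$ is at most $\rho^2$. Also $d\le\nu$. So Theorem \ref{reduction}(4) bounds $r_Q(I)$.

We use the notation from the proof of Theorem \ref{annihilator}. The Hilbert function of the graded module $\cR/\cT$ is
\[
\ell(I^n/Q^n)=e_0(I)\binom{n+d-1}{d}-\ell(R/I^n).
\]
Comparing the coefficients of $n^{d-1}/(d-1)!$ for large $n$ gives $e_1(I)=\ell_A(B/A)$. The module $L$ is generated by $1$ and $\rho$ further elements, and $B=L^{N(\lambda)-1}$ by Corollary \ref{degree}. Thus $B/A$ has a bounded number of generators. It is annihilated by $m^\lambda$, so its length is bounded.

If $R$ is Gorenstein, then $\lambda=\rho$ by duality over $R/Q$. The ring $A$ is Gorenstein as well, since $A/y_1A$ is a localization of $(R/Q)[T]$. Hence $\ell_A(B/A)=\ell_A(A/(A:B))\le\ell_A(A/m^\rho A)$ by (\ref{key}).
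\end{proof}

To pass from the reduction number to the regularity we use the argument of \citet[Lecture 14]{M}. Local cohomology and regularity are taken with respect to the ideal generated by the elements of positive degree.

\begin{lem}\label{mumford}
Let $R_0$ be an Artinian local ring with infinite residue field $k$. Let $F$ be a graded $R_0[T_1,\dots,T_d]$-module with a finite graded filtration whose factors have the form $k[T](-i)$ with $i\ge0$. Let $M\ne0$ be a graded submodule of $F$ that has multiplicity $\varepsilon$ and is generated in degrees at most $r$. Then $\ell(M_n)\le\varepsilon\binom{n+d-1}{d-1}$ for $n\ge0$, and $\reg M$ is bounded above in terms of $d$, $\varepsilon$, and $r$.
\end{lem}

\begin{proof}
The factors of the induced filtration on $M$ are shifted ideals of $k[T]$, and exactly $\varepsilon$ of them are nonzero. This gives the bound on $\ell(M_n)$.

If $d=1$, then $T_1$ is a nonzerodivisor on $M$ and $\reg M\le r$. Let $d\ge2$. A general linear form $z$ is a nonzerodivisor on $k[T]$, and its kernel on $F/M$ has finite length. So the kernel $K$ of $M/zM\to F/zF$ has finite length. The image $\bar M$ satisfies the hypotheses with $d-1$ variables, and it has positive depth. Hence $K=H^0(M/zM)$, and by induction $\reg\bar M\le c$ for some $c\ge r$ depending only on $d$, $\varepsilon$, and $r$. It follows that $K$ is generated in degrees at most $c+1$.

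The long exact sequence for multiplication by $z$ shows that $H^i(M)_n=0$ for $i\ge2$ and $n>c-i$. For $n>c$ it gives
\[
0\to K_n\to H^1(M)_{n-1}\to H^1(M)_n\to0.
\]
If $K_n=0$ for some $n>c$, then $K$ vanishes in all higher degrees, and so $H^1(M)_{n-1}=0$. Thus the lengths of $H^1(M)_n$, for $n\ge c$, decrease strictly until they reach zero. Therefore $\reg M\le c+\ell(H^1(M)_c)$.

Finally $F$ has depth $d\ge2$, so $H^1(M)\cong H^0(F/M)=M'/M$ for a submodule $M'$ of $F$ with multiplicity $\varepsilon$. The first paragraph, applied to $M'$, gives $\ell(H^1(M)_c)\le\varepsilon\binom{c+d-1}{d-1}$.
\end{proof}

\begin{thm}\label{finite}
Fix $\nu$ and $\rho$. Let $R$ range over the Cohen-Macaulay local rings of positive dimension and embedding dimension at most $\nu$, and let $I$ range over the $m$-primary ideals with $e_0(I)-\ell(R/I)\le\rho$.
\begin{enumerate}
\item The regularity of the Rees algebra $R[It]$ is bounded.
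\item Only finitely many functions $n\mapsto e_0(I)\binom{n+d-1}{d}-\ell(R/I^n)$ occur. In particular, only finitely many tuples $(e_1(I),\dots,e_d(I))$ occur.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that $I\ne Q$, and let $r=r_Q(I)$. The module $M=\cR/\cT$ is generated in degrees at most $r$ and has multiplicity $e_1(I)$. It is contained in $F_r/\cT$, which is a module over $(R/Q^r)[T]$. By Lemma \ref{generic}(3), Proposition \ref{northcott}, and Lemma \ref{mumford}, there is a bound $c$ for $\reg M$ that depends only on $\nu$ and $\rho$. Since $Q$ is generated by a regular sequence, $\reg\cT=0$, and (1) follows.

The function in (2) is the Hilbert function of $M$. For $n>c$ it agrees with a polynomial of degree less than $d$, so it is determined by its values for $n\le c+d$. These values are bounded by Lemma \ref{mumford}.
\end{proof}

\begin{rmk}
If $I=Q:m^q$ is integral over $Q$, then $I/Q\cong\Hom(R/m^q,R/Q)$ has length at most $\lambda_q$ times the type of $R$. So Theorem \ref{finite} applies to all such ideals at once when $\nu$, $q$, and the type are fixed.
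\end{rmk}

\section{The Minimal Goto Number and the Multiplicity}

The results of Section 2 concern integral elements. They can be applied to an element that is not integral by passing to an inverse.

\begin{prop}\label{pole}
Let $(A,m)$ be a complete one-dimensional Cohen-Macaulay local ring whose maximal ideal is generated by $\nu$ elements. Assume that $A/m$ is infinite or that $A$ has only one minimal prime. Suppose that some $\theta$ in the total ring of fractions satisfies $m^q\theta\subset A$ and is not integral over $A$. Then there are ideals $\fp$ and $\fq$ of $A$ with the following properties.
\begin{enumerate}
\item $\fp\fq=0$ and $m^{\lambda_q}\subset\fp+\fq$.
\item $A/\fp$ is Cohen-Macaulay of dimension one, with multiplicity at most $\beta(\nu,q)$.
\item If $A$ has only one minimal prime, then $\fp=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The normalization of $A$ modulo a minimal prime is a discrete valuation ring. Choose $c\in A$ so that $\theta-c$ has value at most zero in each of these finitely many rings. Each ring excludes at most one residue class of $c$, and $c=0$ works if there is only one minimal prime. Then $\theta-c$ is invertible in the total ring of fractions, and $\eta=(\theta-c)^{-1}$ is integral over $A$.

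Let $B=A[\eta]$ and $\alpha=\ell_A(B/\eta B)$. The ideal $\fb=(\theta-c)m^q$ of $A$ satisfies $\eta\fb=m^q$. Hence $\ell_A(B/m^q)=\alpha+\ell_A(B/\fb)$, and so
\[
\alpha+\ell(A/\fb)=\ell(A/m^q)\le\lambda_q.
\]
Apply Theorem \ref{conductor} and Corollary \ref{degree} with $L=A+A\eta$ and $\fa=\fb$. We find that $m^{\lambda_q}B\subset A$, and that $B$ is generated as an $A$-module by $N=N(\lambda_q)$ elements.

Because $A$ is complete, $B=B_1\times B_2$, where $\eta$ lies in the Jacobson radical of $B_1$ and is a unit in $B_2$. Here $B_1\ne0$, since $\theta\notin B$. Set $\fp=A\cap B_2$ and $\fq=A\cap B_1$. Then (1) holds because $m^{\lambda_q}B\subset A$. If $A$ has only one minimal prime, then its total ring of fractions is local, and $B_2=0$. This gives (3).

The ring $A/\fp$ embeds in $B_1$ with cokernel of finite length, so it is Cohen-Macaulay of dimension one. The element $\eta$ is nilpotent in $B_1/mB_1$, which has length at most $N$. Thus $\eta^NB_1\subset mB_1$, and
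\[
\ell_A(B_1/m^nB_1)\le\ell_A(B_1/\eta^{nN}B_1)=nN\alpha\le n\,\beta(\nu,q)
\]
for all $n$. This proves (2).
\end{proof}

\begin{thm}\label{branch}
Assume that $d=1$ and that the completion of $R$ has only one minimal prime. If $e>\beta(\nu,q)$, then the fractional ideal $R:m^q$ is integral over $R$, and $g(Q)\ge q$ for every parameter ideal $Q$.
\end{thm}

\begin{proof}
Integrality can be checked after completion, so the first statement follows from Proposition \ref{pole}. If $Q=(y)$ and $u\in Q:m^q$, then $u/y\in R:m^q$. Hence $u\in\bar Q$.
\end{proof}

The next theorem holds in every dimension. It covers, for example, all standard graded Cohen-Macaulay domains over a field, localized at the irrelevant ideal.

\begin{thm}\label{cone}
For all $\nu$ and $q$ there is a constant $E(\nu,q)$ with the following property. Let $R$ be a Cohen-Macaulay local ring of positive dimension and embedding dimension at most $\nu$. If $\gr_m(R)$ is a domain and $e>E(\nu,q)$, then $g(Q)\ge q$ for every parameter ideal $Q$.
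\end{thm}

\begin{proof}
First consider one such ring $R$ with an element $u\in(Q:m^q)\setminus\bar Q$. Let $A=\cT_P$ as in Section 3, and let $\theta=u/y_1$. Then $m^q\theta\subset A$. If $\theta$ were integral over $A$, there would be an $s$ with $y_1^s(ut)^n\in A$ for all $n$. Lemma \ref{generic}(4) would give $y_1^su^n\in Q^n$ for all $n$, and hence $u\in\bar Q$. So $\theta$ is not integral over $A$, nor over its completion.

Let $(R',m')$ be the completion of $R[T]_{mR[T]}$. It has dimension $d$ and multiplicity $e$, its residue field is infinite, and its associated graded ring $\gr_m(R)\otimes_kk(T)$ is a domain. The completion of $A$ is $R'/J$, where $J$ is generated by the $d-1$ elements $y_1T_j-y_jT_1$ with $j\ge2$. The Hilbert function of a one-dimensional Cohen-Macaulay ring is bounded by its multiplicity. Thus Proposition \ref{pole} gives ideals $\fp$ and $\fq$ of $R'$ such that
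\begin{equation}\label{data}\tag{$\ast\ast$}
\begin{gathered}
\fp\fq\subset J\subset\fp,\qquad (m')^{\lambda_q}\subset\fp+\fq,\\
n\le\ell\big(R'/(\fp+(m')^n)\big)\le n\,\beta(\nu,q)\quad\text{for all }n.
\end{gathered}
\end{equation}

Now suppose that the theorem fails. We obtain a sequence of such rings $(R_i,m_i)$, with ideals $J_i$, $\fp_i$, $\fq_i$ satisfying (\ref{data}), whose multiplicities tend to infinity. We may assume that they all have the same dimension $d$. Fix a nonprincipal ultrafilter and form the cataproduct $(R_\sharp,m_\sharp)$ \citep[Chapter 8]{S}. This is a complete Noetherian local ring such that $R_\sharp/m_\sharp^n$ is the ultraproduct of the rings $R_i/m_i^n$ for every $n$. A sequence of ideals determines an ideal of $R_\sharp$, whose image modulo $m_\sharp^n$ is the ultraproduct of their images. For fixed $n$ the lengths involved are bounded, and every ideal of $R_\sharp$ is closed. Therefore (\ref{data}) holds for $J_\sharp$, $\fp_\sharp$, $\fq_\sharp$, and $J_\sharp$ is generated by $d-1$ elements.

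Each graded component of $G_\sharp=\gr_{m_\sharp}(R_\sharp)$ is the ultraproduct of the corresponding components of the domains $G_i=\gr_{m_i}(R_i)$. So $G_\sharp$ is a domain, and then so is $R_\sharp$. By (\ref{data}), $\dim R_\sharp/\fp_\sharp=1$. Choose a prime $\mathfrak P\supset\fp_\sharp$ with $\dim R_\sharp/\mathfrak P=1$. It does not contain $\fq_\sharp$, so $\fp_\sharp$ and $J_\sharp$ agree after localizing at $\mathfrak P$. Thus $\mathfrak P$ is minimal over $J_\sharp$ and has height at most $d-1$. Since $R_\sharp$ is a complete domain, $\dim G_\sharp=\dim R_\sharp\le d$.

Present each $G_i$, and hence $G_\sharp$, as a quotient of a polynomial ring in $\nu$ variables. Let the ideal of $G_\sharp$ be generated in degrees at most $D$. Its generators, together with $d$ further forms, generate all forms of some fixed degree. This is a condition in finite-dimensional linear algebra, so it transfers to all $i$ in some member of the ultrafilter. For these $i$, the equations of $G_i$ of degree at most $D$ generate an ideal of height $\nu-d$. Then $G_i$ is a quotient of a $d$-dimensional complete intersection of forms of degree $D$, and $R_i$ has multiplicity at most $D^{\nu-d}$. This holds for infinitely many $i$, which is a contradiction.
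\end{proof}

\begin{ex}
Some irreducibility is needed in both theorems. The ring $R=k[[x,y,z]]/(xy,xz,z^n)$, with $n\ge2$, is Cohen-Macaulay with $d=1$, $\nu=3$, and $e=n+1$. Let $Q=(x^2+y)$. Then $x\in Q:m^2$, and reducing modulo $(y,z)$ shows that $x\notin\bar Q$.
\end{ex}

\section{The Case of a Numerical Semigroup Ring}

Let $S=\langle a_1,\dots,a_\nu\rangle$ be a numerical semigroup with minimal generators $e=a_1<\dots<a_\nu$, where $\nu\ge2$, and let $R=k[[x^{a_1},\dots,x^{a_\nu}]]$. We follow the notation of \citet{B}. Thus $\tau$ is the least Goto number of a parameter ideal of $R$, $g(a_1)$ is the Goto number of $Q=x^{a_1}R$, and $r=r_Q(m)$. The order of $s\in S$ is the largest number of summands in a representation of $s$ as a sum of generators, and $\Ap(S)=\{s\in S\mid s-e\notin S\}$. Two facts from \citep[Section 2]{B} are used in the examples.
\begin{itemize}
\item $g(a_1)$ is the largest order of an element of $\Ap(S)$.
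\item $\tau$ is at most the largest order of an element $s\in S$ with $s-1\notin S$.
\end{itemize}

For these rings Theorem \ref{branch} holds with the optimal exponent.

\begin{thm}\label{semigroup}
Every numerical semigroup satisfies
\[
\tau\le g(a_1)\le r<e\le\nu(\tau+1)^{\nu-1}.
\]
\end{thm}

\begin{proof}
The first two inequalities are in \citep[Section 4]{B}, and $r<e$ is the standard bound in dimension one. Let $q=\tau+1$. Some element of $R:m^q$ is not integral over $R$, so it has value $-\alpha<0$. Multiplying it by $x^{qa_i}$ shows that $qa_i-\alpha\in S$. Write $qa_i-\alpha=\sum_jc_{ij}a_j$ with integers $c_{ij}\ge0$. The matrix $M=(q\delta_{ij}-c_{ij})$ then satisfies
\[
M(a_1,\dots,a_\nu)^{\mathrm t}=\alpha(1,\dots,1)^{\mathrm t}.
\]

Let $D$ be the diagonal matrix with entries $a_i$, and write $M=qD(1-W)D^{-1}$. The matrix $W$ is nonnegative, and its $i$th row sum is $1-\alpha/(qa_i)<1$. For every principal submatrix $W'$ of $W$ we have
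\[
0<\det(1-W')=\exp\Big(-\sum_{n\ge1}\frac{\tr\big((W')^n\big)}{n}\Big)\le1.
\]
The matrix $G=(1-W)^{-1}=\sum_{n\ge0}W^n$ is nonnegative, and $G_{jj}\ge1$. For $i\ne j$ we have $G_{ij}=\sum_lW_{il}G_{lj}<\max_lG_{lj}$, so the largest entry of each column lies on the diagonal. By Cramer's rule, $\det(1-W)G_{jj}$ is a principal minor of $1-W$. Hence
\[
\adj(M)_{1j}=q^{\nu-1}\frac{a_1}{a_j}\det(1-W)G_{1j}\le q^{\nu-1}\det(1-W)G_{jj}\le q^{\nu-1}.
\]

The integer vector $\adj(M)(1,\dots,1)^{\mathrm t}$ equals $(\det M/\alpha)(a_1,\dots,a_\nu)^{\mathrm t}$. Since $\det M>0$ and the $a_i$ have greatest common divisor $1$, the factor $\det M/\alpha$ is a positive integer. Therefore $a_1\le\sum_j\adj(M)_{1j}\le\nu q^{\nu-1}$.
\end{proof}

\begin{ex}\label{gap}
For all $p\ge2$ and $\nu\ge2$ there is a semigroup of embedding dimension $\nu$ with
\[
\tau\le(\nu-1)(p-1)\qquad\text{and}\qquad g(a_1)\ge p^{\nu-1}-1.
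\]
So the exponent in Theorem \ref{semigroup} cannot be lowered, even as a bound on $g(a_1)$.

Let $\sigma_i=(p^i-1)/(p-1)$, $h=p^{\nu-1}-1$, $e=h+\sigma_{\nu-1}$, and $b_i=p^ie-\sigma_i$. Then $b_0=e$, $b_{i+1}=pb_i-1$, and $b_{\nu-1}=h(e+1)$. Set $S=\langle e+1,b_0,\dots,b_{\nu-2}\rangle$. An element $s$ of order greater than $(\nu-1)(p-1)$ has a representation that contains $e+1$ or contains $p$ copies of some $b_i$. In either case $s-1\in S$, and this gives the bound on $\tau$.

Next suppose that $b_i=y(e+1)+\sum_{j<i}c_jb_j$ with nonnegative integer coefficients, where $1\le i\le\nu-1$. The ratios $b_j/\sigma_j$ are strictly decreasing for $j\ge1$, so $\sum_jc_j\sigma_j<\sigma_i$. Reducing modulo $e$ shows that the positive integer $y+\sigma_i-\sum_jc_j\sigma_j$ is divisible by $e$. Thus $y\ge e-\sigma_i\ge h$, which forces $i=\nu-1$, $y=h$, and all $c_j=0$. It follows that the listed generators are minimal and that $h(e+1)$ has only one representation. So $h(e+1)$ lies in $\Ap(S)$ and has order $h$.
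\end{ex}

The last two examples concern Corollary \ref{main}. Both use the following observation: if $a_2=e+1$ and every later generator exceeds $2e$, then $r=e-1$. Indeed, a representation of $(e-1)(e+1)$ with at least $e-1$ summands has exactly $e-1$ summands, and they must all equal $e+1$. Hence $m^{e-1}\ne Qm^{e-2}$.

\begin{ex}
The bound must grow at least like $q^{\nu-1}$, even for Gorenstein rings. Let $p\ge3$, $a_1=e=p^{\nu-1}$, $a_2=e+1$, and $a_{i+1}=pa_i-e$ for $2\le i<\nu$. Then $a_i\equiv p^{i-2}$ modulo $e$, and $pa_i\notin\Ap(S)$, for $2\le i\le\nu$. So every representation of an element of $\Ap(S)$ has the form $\sum_{i\ge2}c_ia_i$ with $0\le c_i<p$. There are exactly $e$ such expressions, and they must correspond bijectively to the elements of $\Ap(S)$. Thus $S$ has embedding dimension $\nu$, and $\Ap(S)$ has a unique maximal element, of order $q=(\nu-1)(p-1)$. Therefore $R$ is Gorenstein, $Q:m^q=m$, and
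\[
r_Q(Q:m^q)=e-1=\Big(\frac q{\nu-1}+1\Big)^{\nu-1}-1.
\]
\end{ex}

\begin{ex}
There is no bound in terms of $q$ alone. Let $e\ge3$, and let $S$ consist of $0$, $e$, $e+1$, and all integers at least $2e$. Then $m^3\subset Q$ and $m^2\not\subset Q$. So $Q:m^2=m$ has reduction number $e-1$.

For a Gorenstein example, let $R'=R\ltimes\omega$ be the idealization of the canonical module of this ring, with maximal ideal $m'$, and let $Q'=QR'$. Then $(m')^n=m^n\oplus m^{n-1}\omega$. Since $\omega/Q\omega$ is faithful over $R/Q$, we have $(m')^4\subset Q'$ and $(m')^3\not\subset Q'$. Hence $Q':(m')^3=m'$ is integral over $Q'$, and projecting to $R$ shows that its reduction number is at least $e-1$. Thus the bound $r_Q(Q:m^2)\le2$ of \citet{GMT} has no analogue for $q=3$ unless the embedding dimension is taken into account.
\end{ex}

\end{document}
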